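# Minimax Rates and a Sharp Threshold for Matching Datasets with Low Rank Signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe two noisy copies of an unknown $n\times p$ matrix of rank at most $r$, one of them with shuffled rows. We determine the minimax proportion of mismatched rows for all $n$, $p$, $r\ge 2$ and every minimum row separation $\beta$, up to absolute constants in the rate and in $\beta$. No eigengap, incoherence or symmetry condition is imposed. The separation needed for exact recovery is $\beta^2\asymp\log n+\sqrt{r\log n}+\sqrt{p\log r}$, and in high dimensions the sharp threshold is $\beta^2=4\sqrt{p\log(n\wedge r^2)}$. These limits are attained in polynomial time by learning metrics that preserve separation. Linear assignment on leading principal components does not attain them.

## 1 Introduction

Many analyses begin by deciding which rows of two data matrices describe the same object. In single-cell biology the rows are cells and the columns are genes or proteins. The columns are numerous and noisy, but the signal usually lies near a subspace of small dimension. Practitioners therefore project on a few principal components and match the projected points. Chen, Jiang, Ma, Nolan and Zhu [3] formalized this task. They analyzed linear assignment with projected signals (LAPS) when the subspace can be estimated accurately.

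This leaves open how much a low rank helps when the subspace is unknown and perhaps not estimable. The question matters because the direction that separates two similar cells may carry very little of the total variance. We answer it in the minimax sense.

### 1.1 Matching as estimation with an unknown signal

We use the model of [3] with a common, known noise level:
$$X=M+\sigma N_x,\qquad \Pi^\star Y=M+\sigma N_y .$$
Here $N_x,N_y\in\mathbb R^{n\times p}$ are independent standard Gaussian matrices, and $\Pi^\star$ represents a permutation $\pi^\star$, so that $X_i$ and $Y_{\pi^\star_i}$ have the same mean. The signal $M$, with rows $m_1,\dots,m_n$, is unknown. For $2\le r\le n\wedge p$ and $\beta>0$, let
$$\mathcal P(r,\beta)=\Big\{(M,\pi^\star):\ \operatorname{rank}M\le r,\ \ \min_{i\ne j}\|m_i-m_j\|\ge\beta\sigma\Big\}.$$
Write $d(\hat\pi,\pi^\star)=\#\{i:\hat\pi_i\neq\pi_i^\star\}$. We study the minimax risk and the minimax failure probability,
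$$R(\beta)=\inf_{\hat\pi}\sup_{\mathcal P(r,\beta)}\frac{\mathbb E\,d(\hat\pi,\pi^\star)}{n},\qquad F(\beta)=\inf_{\hat\pi}\sup_{\mathcal P(r,\beta)}\mathbb P(\hat\pi\ne\pi^\star).$$
From now on $\sigma=1$. Noise can always be added, so our rates also hold for two different noise levels of the same order.

### 1.2 Main results

Define two signal-to-noise ratios,
$$s_r=\frac{\beta^4}{\beta^2+r},\qquad s_p=\frac{\beta^4}{\beta^2+p},$$
and let $\psi=\psi_1+\psi_2$, where
$$\psi_1(\beta)=\begin{cases}1,& s_r\le r\wedge\log n,\\ e^{-s_r},&\text{otherwise},\end{cases}\qquad
\psi_2(\beta)=\begin{cases}1\wedge\dfrac{r^2}{n s_p},& s_p\le\log r,\\[2mm] e^{-s_p}/n,&\text{otherwise}.\end{cases}$$

The paper has four main findings.

1. **The minimax rate.** For absolute constants $c,C>0$ and all values of the parameters,
$$c\,\psi(C\beta)\le R(\beta)\le C\,\psi(c\beta).$$
The upper bound is attained in polynomial time (Theorems 1 and 3). The term $\psi_1$ would be present even if the subspace were known. The term $\psi_2$ is the price of not knowing it, and over a wide range it decays only polynomially in $\beta$.

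2. **Exact recovery.** The minimax separation is $\beta^2\asymp\log n+\sqrt{r\log n}+\sqrt{p\log r}$. It is attained without knowledge of $r$ or $\beta$ (Corollary 5).

3. **A sharp threshold.** Suppose $r\to\infty$, and either $p\ge(r+\log n)\log n$ or $r^2\ge n$. Then $F$ drops from one to zero at $\beta^2=4\sqrt{p\log(n\wedge r^2)}$ (Theorems 2 and 6). In particular, a low rank lowers this threshold only when $r$ is polynomially smaller than $\sqrt n$.

4. **One principal component projection is not enough.** Already for $r=2$, LAPS can make $n^{1/2-o(1)}$ errors at a separation where exact recovery is possible (Proposition 7).

### 1.3 Related works

The closest work is [3]. Its lower bound is for a fixed signal matrix, so it does not measure the cost of an unknown subspace. Its upper bounds assume that the $r$th singular value of $M$ exceeds a large multiple of $\sqrt n+\sqrt p$, and consistency requires $\beta^2\gg r$. Under further conditions, including two symmetry conditions, it identifies the constant in the error exponent. We do not identify that constant, but we need none of these assumptions.

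Without a rank constraint, Collier and Dalalyan [4] proved that exact recovery requires $\beta^2\asymp\log n+\sqrt{p\log n}$. This is the case $r=n\wedge p$ of our second finding. Extensions to outliers and to affine distortions appear in [7, 8], and [6] studies several datasets at once.

Sharp thresholds are known when the signal rows are independent Gaussian vectors of known covariance [5, 10, 19]; see [20] for the current picture. The constant 4 in our third finding agrees with those results when $r^2\ge n$. To our knowledge, the dependence on the rank has not been determined before.

Several of our tools have precedents.

- Semidefinite programs that preserve pairwise distances appear in NuMax [9] and SqueezeFit [13].
- Repeating a spectral projection on the unresolved points is an old idea in mixture learning [1].
- Splitting a Gaussian observation by adding noise is known as data fission [12].
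- Bounding posterior overlaps by a second moment is in the spirit of [2].

### 1.4 Notation

The letters $c,C$ denote positive absolute constants that may change from line to line. Numbered constants are fixed. We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|u\|_A^2=u^\top Au$. The set of $m\times k$ matrices with orthonormal columns is $O_{m,k}$. We put
$$\mathcal F_r=\{A\in\mathbb R^{p\times p}:0\preceq A\preceq I,\ \operatorname{tr}A=r\},\qquad q=p-1,\qquad n_*=n\wedge r^2.$$
For $d\in\{r,p\}$ we often use $s_d\le\beta^2\wedge(\beta^4/d)\le2s_d$. Replacing $\beta$ by $t\beta$ multiplies $s_d$ by a factor between $t^2$ and $t^4$.

### 1.5 Paper organization

Section 2 states the lower bounds. Section 3 describes the estimator and its guarantees. The proofs are in Appendices A and B, and Appendix C collects auxiliary facts.

## 2 Fundamental limits with an unknown subspace

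**Theorem 1 (Minimax lower bound).** *The following hold for a sufficiently small $c>0$.*

1. *Always, $R(\beta)\ge\frac1{12}e^{-3s_r}\vee\frac1{4n}e^{-3s_p}$ and $F(\beta)\ge\big(1-\exp(-ne^{-3s_r}/12)\big)\vee\frac14e^{-3s_p}$.*
2. *If $s_r\le c(r\wedge\log n)$, then $R(\beta)\ge c$.*
3. *If $s_p\le c\log r$, then $R(\beta)\ge c\big(1\wedge\frac{r^2}{ns_p}\big)$ and $F(\beta)\ge1/8$.*

*Consequently $R(\beta)\ge c\,\psi(C\beta)$.*

*Proof.* See Appendix A.1.

Part 3 has the following interpretation. If $N$ rows at mutual distance about $\beta$ spread evenly over $r$ directions, each squared singular value is about $N\beta^2/r$. Noise hides such a direction when this is below $\sqrt{Np}$, that is, when $N\lesssim r^2p/\beta^4$. That many rows can be hidden, however large $n$ is.

The next result makes this count sharp for exact recovery.

**Theorem 2 (Sharp impossibility).** *Fix $\varepsilon\in(0,4)$ and let $r\to\infty$. If $\beta^2\le(4-\varepsilon)\sqrt{p\log n_*}$, then $F(\beta)\to1$.*

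*Proof.* See Appendix A.2.

## 3 Screening with learned metrics

Our estimator, screening with learned metrics (SLM), takes $r$ and $\beta$ as inputs.

**Independent copies.** If $\sum_l v_l^{-1}\le1$, then $\operatorname{diag}(v)-\mathbf 1\mathbf 1^\top$ is positive semidefinite. Adding Gaussian noise with this covariance to each entry of $Y$ gives independent copies of $Y$ with the same mean and noise variances $v_l$. The same applies to $X$. Each copy is used once, and the variances chosen below satisfy the constraint.

**A screening round.** The procedure keeps a set $J$ of candidate rows of $Y$, initially $[n]$, and a set of active rows of $X$, initially all of them. A round with parameters $(A,v,\tau)$ takes new copies $X',Y'$ of variance $v$ and forms
$$J^+=\big\{j\in J:\ \|Y'_j-Y'_{j'}\|_A^2\le 2v\operatorname{tr}A+\tau\text{ for some }j'\in J\setminus\{j\}\big\}.$$
Each active row $i$ finds the index $\hat\jmath\in J$ that minimizes $\|X'_i-Y'_j\|_A$. If $\hat\jmath\notin J^+$, then $i$ is matched to $\hat\jmath$ and becomes inactive. Finally $J$ is replaced by $J^+$.

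**Step 1: a metric that preserves separation.** Take a copy $Y^0$ of variance 4 and put $T_{jj'}(A)=\|Y^0_j-Y^0_{j'}\|_A^2-8r$. Find a feasible point $(\hat A,\hat w)$ within additive error 1 of the optimum of the semidefinite program
$$\min_{A\in\mathcal F_r,\ w\ge0}\ \sum_j w_j\quad\text{subject to}\quad T_{jj'}(A)\ge\frac{\beta^2}{2}(1-w_j-w_{j'})\quad\text{for all }j\ne j'. \tag{1}$$
Run a round with parameters $(\hat A,\,4,\,\beta^2/1024)$.

**Step 2: spectral metrics for the remaining rows.** For constants $C_1,C_2,C_3$ chosen in Appendix B, put
$$h=r+s_p,\qquad K_0=\frac{C_1r(\beta^2+r)}{s_p},\qquad K=\frac{C_2rh}{s_p}.$$
Let $l_0\ge0$ be the least integer with $2^{l_0}K\ge K_0$. For $l=l_0,\dots,1$, do the following.

- Abort if $|J|>2^lK$.
- Take two new copies $Y',Y''$ of variance $v_l=100\cdot2^{l/4}$. Let $\hat U$ hold the top $r\wedge|J|$ left singular vectors of $Y'_J$. Let $A_l$ be the projection on the row space of $\hat U^\top Y''_J$.
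- Run a round with parameters $(A_l,v_l,\tau_l)$, where $\tau_l=C_3v_l2^{l/2}h$.

**Step 3: raw distances.** Abort if $|J|>K$. Otherwise match each active row to its Euclidean nearest neighbor in $J$, using new copies of variance 4.

The procedure also stops if $J$ becomes empty. After an abort, the active rows are matched arbitrarily. At the end, if several rows share a match, one keeps it and the others receive unused indices. This at most doubles the number of errors, since each wrong row can displace at most one correct row. We have $l_0=O(\log p)$, so the running time is polynomial.

Step 1 leaves about $rp/s_r$ rows unresolved. When $\beta^2\gg r$ this is more than the lower bound allows, and Step 2 closes the gap.

### 3.1 The optimal rate

**Theorem 3 (Minimax optimality of SLM).** *Uniformly over $\mathcal P(r,\beta)$, SLM satisfies*
$$\mathbb E\,d(\hat\pi,\pi^\star)\le Cn\,\psi(c\beta).$$
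*The same bound holds if $X$ has $n'\le n$ rows and $\pi^\star$ is an injection from $[n']$ into $[n]$.*

*Proof.* See Appendix B.1–B.4.

The second statement addresses unequal sample sizes, a case left open in [3]. It is optimal when $r\le n'\asymp n$, because known extra rows can be appended to $Y$ in the constructions for Theorem 1.

**Corollary 4 (Separation for a given accuracy).** *For each sufficiently small fixed $\epsilon$, the smallest separation at which $R(\beta)\le\epsilon$ satisfies*
$$\beta^2\asymp\sqrt{r\,(r\wedge\log n)}+\sqrt{p\,\big(\tfrac{r^2}{n}\wedge\log r\big)},$$
*with constants depending only on $\epsilon$.*

*Proof.* The condition $s_d\gtrsim y$ is equivalent to $\beta^2\gtrsim y+\sqrt{dy}$. Theorem 1 shows that $s_r\gtrsim r\wedge\log n$ and $s_p\gtrsim(r^2/n)\wedge\log r$ are necessary. With large constants they make $\psi(c\beta)$ small, as $e^{-s}\le1/s$. ∎

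### 3.2 Exact recovery

For $0<\delta\le10^{-3}$, let
$$\beta_\delta(r)^2=\log(n/\delta)+\sqrt{r\log(n/\delta)}+\sqrt{p\log(r/\delta)}.$$

**Corollary 5 (Adaptive exact recovery).** *If $F(\beta)\le\delta$, then $\beta\ge c\beta_\delta(r)$. Conversely, one polynomial-time estimator, which depends on $\delta$ but not on $r$ or $\beta$, fails with probability at most $\delta$ on $\mathcal P(r,C\beta_\delta(r))$ for every $r$.*

*Proof.* See Appendix B.5.

**Theorem 6 (Sharp achievability).** *Fix $\varepsilon>0$ and let $r\to\infty$. Assume $p\ge(r+\log n)\log n$ or $r^2\ge n$. If $\beta^2\ge(4+\varepsilon)\sqrt{p\log n_*}$, then a polynomial-time estimator recovers $\pi^\star$ with probability $1-o(1)$, uniformly over $\mathcal P(r,\beta)$.*

*Proof.* See Appendix B.6.

We do not determine the sharp constant for bounded $r$, or when $p$ is too small for this theorem.

### 3.3 Suboptimality of a single projection

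**Proposition 7.** *Let $\hat P$ be a projection of rank at most $k$ that is a function of $X^\top X$, and suppose $k\beta^2\le p$. Every estimator that depends only on $(X,Y\hat P)$ satisfies*
$$\sup_{\mathcal P(2,\beta)}\mathbb E\,d(\hat\pi,\pi^\star)\ge c\Big\lfloor\frac n2\wedge\frac{\sqrt{np}}{\beta^3}\Big\rfloor .$$

*Proof.* See Appendix A.4.

This covers LAPS. For example, take $r=k=2$, $p=\lceil(\log n)^{3/2}\rceil$ and $\beta^2=C\log n$. The worst-case expected number of errors of LAPS is at least $c\sqrt n(\log n)^{-3/4}$, while that of SLM tends to zero. The eigengap condition of [3] fails in this example.

## References

[1] D. Achlioptas, F. McSherry. On spectral learning of mixtures of distributions. COLT, 2005.

[2] J. Banks, C. Moore, R. Vershynin, N. Verzelen, J. Xu. Information-theoretic bounds and phase transitions in clustering, sparse PCA, and submatrix localization. *IEEE Trans. Inf. Theory*, 2018.

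[3] S. Chen, S. Jiang, Z. Ma, G. P. Nolan, B. Zhu. One-way matching of datasets with low rank signals. arXiv:2204.13858.

[4] O. Collier, A. Dalalyan. Minimax rates in permutation estimation for feature matching. *JMLR*, 2016.

[5] O. Dai, D. Cullina, N. Kiyavash. Database alignment with Gaussian features. AISTATS, 2019.

[6] B. Even, C. Giraud, N. Verzelen. Computational barriers for permutation-based problems, and cumulants of weakly dependent random variables. arXiv:2507.07946.

[7] T. Galstyan, A. Karagulyan, A. Minasyan. Exact permutation recovery under unknown scalar affine transformation. arXiv:2607.08628.

[8] T. Galstyan, A. Minasyan, A. Dalalyan. Optimal detection of the feature matching map in presence of noise and outliers. arXiv:2106.07044.

[9] C. Hegde, A. Sankaranarayanan, W. Yin, R. Baraniuk. NuMax: a convex approach for learning near-isometric linear embeddings. *IEEE Trans. Signal Process.*, 2015.

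[10] D. Kunisky, J. Niles-Weed. Strong recovery of geometric planted matchings. SODA, 2022.

[11] B. Laurent, P. Massart. Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.*, 2000.

[12] J. Leiner, B. Duan, L. Wasserman, A. Ramdas. Data fission: splitting a single data point. *JASA*, 2025.

[13] C. McWhirter, D. Mixon, S. Villar. SqueezeFit: label-aware dimensionality reduction by semidefinite programming. arXiv:1812.02768.

[14] E. Meckes. *The Random Matrix Theory of the Classical Compact Groups*. Cambridge, 2019.

[15] M. Overton, R. Womersley. On the sum of the largest eigenvalues of a symmetric matrix. *SIAM J. Matrix Anal. Appl.*, 1992.

[16] Y. Polyanskiy, Y. Wu. *Information Theory: From Coding to Learning*. Cambridge, 2025.

[17] A. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.

[18] R. Vershynin. *High-Dimensional Probability*. Cambridge, 2018.

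[19] H. Wang, Y. Wu, J. Xu, I. Yolou. Random graph matching in geometric models: the case of complete graphs. COLT, 2022.

[20] T. Wee, K. Yang, Z. Fan, C. Mao. Geometric planted matchings in high dimensions: the power of multiple views. arXiv:2607.09026.

## Appendix A Proofs of lower bounds

All our priors split $[n]$ into groups. The first coordinate of every row in the $j$th group is $j\beta$. This separates different groups and uses one unit of rank. We describe only the other $q$ coordinates. Unused rows form singleton groups in which these coordinates vanish.

The permutation $\pi^\star$ is independent of $M$ and uniform among those that preserve each group. The first column then carries no information about $\pi^\star$ and may be discarded. By Lemma C.3(b), the mutual information between $\pi^\star$ and the data satisfies
$$\mathcal I\le\log\mathbb E\,e^{2\langle M,M'\rangle}, \tag{2}$$
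where $M,M'$ are independent draws of the remaining columns.

### A.1 Proof of Theorem 1

**Part 1.** Consider a group with two rows $\pm u$, where $u$ has $k$ independent uniform entries $\pm\beta/(2\sqrt k)$ and is otherwise zero. The sum of the two rows is pure noise in each dataset.

In each of the $k$ coordinates, the two differences divided by $\sqrt2$ form a pair $(x,y)=(\epsilon a+z,\ \pm\epsilon a+z')$. Here $a^2=\beta^2/(2k)$, $\epsilon$ is a uniform sign, and $\pi^\star$ determines the sign $\pm$. The two densities, relative to the standard Gaussian, are $e^{-a^2}\cosh(a(x\pm y))$. Since $t^2/2-t^4/12\le\log\cosh t\le t^2/2$, their Kullback–Leibler divergence is at most
$$\tfrac{a^2}2(4a^2+2)-a^2+a^4=3a^4.$$
By convexity it is also at most $2a^2$. The total divergence is thus at most
$$\frac{3\beta^4}{4k}\wedge\beta^2\le\frac{3\beta^4}{\beta^2+k+1}.$$

By Lemma C.3(a), any estimator errs in this group with probability at least one quarter of the exponential of minus this bound. Using $\lfloor n/2\rfloor\ge n/3$ independent groups with $k=r-1$ gives the bounds involving $s_r$. Using one group with $k=p-1$, for which $M$ has rank at most 2, gives those involving $s_p$.

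**Part 2.** Put $L=r\wedge\log n$. If $L$ is bounded by a large constant, the claim follows from Part 1. Otherwise use $G=\lfloor n/g\rfloor$ groups of size $g=\lfloor e^{L/100}\rfloor$, so that $N=Gg\ge n/2$.

Give every row $k=r-1$ independent uniform entries $\pm\beta/\sqrt k$. Two rows are $\beta$-separated if they differ in at least $k/4$ places, which fails with probability at most $e^{-k/8}$. So each group is separated with probability at least $1/2$, and we condition each group on this event. Then (2) gives
$$\mathcal I\le G\big[\log4+gk\log\cosh(2\beta^2/k)\big]\le N\Big(\frac{\log4}{g}+8s_r\Big)\le\frac N8\log g .$$
Lemma C.4 yields at least $N/8$ expected errors.

**Part 3.** The hypothesis forces $\beta^2\le p$, and hence $\beta^4\le4qs_p$. Put
$$k=(r-1)\wedge\lfloor n/2\rfloor\ge r/3,\qquad G=\Big\lfloor\frac n{2k}\wedge\frac k{288s_p}\Big\rfloor\ge1,\qquad N=2kG\asymp n\wedge\frac{r^2}{s_p}.$$
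Let $V$ be uniform on $O_{q,k}$ and let $O_1,\dots,O_G$ be uniform on $O_{k,k}$, all independent. The $j$th group consists of the $2k$ columns of $\pm(\beta/\sqrt2)VO_j$. This signal belongs to $\mathcal P(r,\beta)$, and
$$2\langle M,M'\rangle=2\beta^2\sum_j\langle O_j,V^\top V'O_j'\rangle .$$
Apply Lemma C.2(a) to the $O_j$. Then apply Lemma C.2(b) to $V$, which is allowed because $6G\beta^4/k\le q/12$. We get
$$\mathcal I\le\log\mathbb E\exp\Big(\frac{6G\beta^4}k\|V^\top V'\|_F^2\Big)\le\frac{36Gk\beta^4}q\le72Ns_p\le\frac N8\log(2k).$$
By Lemma C.4, the expected number of errors among these $N$ rows is at least $N/8$. In particular, some error occurs with probability at least $1/8$.

**The bound by $\psi$.** Replacing $\beta$ by $C\beta$ multiplies $s_r$ and $s_p$ by at least $C^2$. For large $C$, Parts 2 and 3 cover the first cases in $\psi_1(C\beta)$ and $\psi_2(C\beta)$. Part 1 covers the second cases. ∎

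### A.2 Proof of Theorem 2

By monotonicity, take $\beta^2=(4-\varepsilon)\sqrt{p\log n_*}$. Fix an integer $L\ge1$ and a small $\eta\in(0,1)$. Put
$$k=\Big\lfloor\frac r{2L}\Big\rfloor,\qquad N=\Big\lfloor\frac nL\wedge k^{2-\eta}\Big\rfloor,\qquad b^2=(1+\eta)\beta^2,\qquad\gamma=\frac{b^2}{2q}.$$
Then $\gamma\to0$, eventually $N\ge2k$, and $\log N\ge(1-\eta/2-o(1))\log n_*$. For small $\eta$ there is therefore a fixed $\delta>0$ such that, eventually,
$$q\gamma^2\le4(1-\delta)\log N. \tag{3}$$

Use $L$ independent groups of size $N$. Each has its own uniform $V\in O_{q,k}$ and rows $bVg_i/\sqrt{2k}$, with independent $g_i\sim\mathcal N(0,I_k)$. The rank is at most $1+Lk\le r$. Squared distances within a group are distributed as $b^2\chi_k^2/k$, and $N\le k^2$. So the signal is $\beta$-separated with probability $1-o(1)$.

We show that within one group every estimator succeeds with probability at most $1/2+o(1)$. The overall success probability is then at most $2^{-L}+o(1)$, which proves the theorem since $L$ is arbitrary.

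**Planting an ambiguous pair.** Let $P_\pi$ be the law of the data of the group given $\pi^\star=\pi$. For a pair $e=\{i,j\}$, let $f_e\in\mathbb R^N$ have entries $1/\sqrt2$ at $i$, $-1/\sqrt2$ at $j$, and zero elsewhere. Define $P_{\pi,e}$ by changing only the noise: the vectors $N_x^\top f_e$ and $N_y^\top f_e$ now have correlation $-\gamma$ in each coordinate.

Let $L_e$ be the likelihood ratio of the changed noise. Under the changed law, $\log L_e$ has mean $-\frac q2\log(1-\gamma^2)$ and variance $q\gamma^2$. By (3) and Chebyshev's inequality, $\bar L_e=L_e\mathbf 1\{L_e\le N^{2-\delta}\}$ has mean $1-o(1)$ under the original law.

Disjoint pairs give independent ratios. If $e$ and $e'$ share one index, then $\langle f_e,f_{e'}\rangle^2=1/4$. For centered Gaussian laws with covariances $I+A_1$ and $I+A_2$, the product of the likelihood ratios has mean $\det(I-A_1A_2)^{-1/2}$. Therefore
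$$\mathbb E L_eL_{e'}=(1-\gamma^2/4)^{-q}\le N^{1-\delta+o(1)}.$$
The average of the $\bar L_e$ thus has variance at most $C(N^{-2}N^{2-\delta}+N^{-1}N^{1-\delta+o(1)})=o(1)$. So the average of the $L_e$ tends to 1 in $L^1$, and
$$\operatorname{TV}\Big(P_\pi,\ \tbinom N2^{-1}\sum_eP_{\pi,e}\Big)=o(1). \tag{4}$$

**The planted pair cannot be resolved.** Work under $P_{\pi,e}$, and let $\tilde Y$ be $Y$ with its rows aligned by $\pi$. Put $w_\pm=(X\pm\tilde Y)^\top f_e/\sqrt2$. Then
$$w_+=bVg/\sqrt k+\sqrt{1-\gamma}\,z,\qquad w_-=\sqrt{1+\gamma}\,z',$$
with independent standard Gaussian vectors $g,z,z'$.

Complete $f_e$ to an orthonormal basis of $\mathbb R^N$. The other $N-1$ components of $(X+\tilde Y)/\sqrt2$ form a matrix $W$ with rows $bVg_l/\sqrt k+z_l$, where all $g_l,z_l$ are again independent standard Gaussian vectors. The other components of $X-\tilde Y$ are independent noise. Composing $\pi$ with the transposition of $e$ exchanges $w_+$ and $w_-$ and fixes everything else.

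Lemma A.1 below shows that, up to $o(1)$ in total variation, $w_+$ has the law of $w_-$ and is independent of $W$. Hence $\operatorname{TV}(P_{\pi,e},P_{\pi\circ e,e})=o(1)$, and so
$$P_{\pi,e}(\hat\pi=\pi)+P_{\pi\circ e,e}(\hat\pi=\pi\circ e)\le1+o(1).$$
Averaging over $\pi$ and $e$ and using (4) finishes the proof. ∎

### A.3 A prediction lemma

**Lemma A.1.** *In the setting above, the law of $(w_+,W)$ is within $o(1)$ in total variation of $\mathcal N(0,(1+\gamma)I_q)\otimes\operatorname{Law}(W)$.*

*Proof.* Put $N'=N-1\ge k$, and note that $b^4/q=O(\log k)$. Write the matrix with rows $g_l$ as $HS^{1/2}$, where $H$ is uniform on $O_{N',k}$ and independent of the $k\times k$ matrix $S$. By convexity of total variation we may condition on $S$ and $\|g\|$. We may assume $\|S\|\le9N'$ and $|\|g\|^2/k-1|\le k^{-1/4}$, since these events have probability $1-o(1)$.

*The posterior overlap.* The mean of $W$ is $\Theta=bHS^{1/2}V^\top/\sqrt k$. Let $\mathbb E_0$ refer to two independent draws $(H,V),(H',V')$ from the prior. Let $\mathbb P$ and $\mathbb E$ refer to two conditionally independent draws from the posterior given $W$, averaged over $W$. Put $B=V^\top V'$. For every event $\mathcal B$ concerning $B$,
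$$\mathbb P(\mathcal B)\le\big(\mathbb E_0[\mathbf 1_{\mathcal B}\,e^{\langle\Theta,\Theta'\rangle}]\big)^{1/2}. \tag{5}$$
To see this, let $\Lambda_\Theta$ be the likelihood ratio against the standard Gaussian law $Q$. Put $Z=\mathbb E_0\Lambda_\Theta$ and $Z_{\mathcal B}=\mathbb E_0[\mathbf 1_{\mathcal B}\Lambda_\Theta\Lambda_{\Theta'}]\le Z^2$. Then $\mathbb P(\mathcal B)=\mathbb E_Q[Z_{\mathcal B}/Z]\le\mathbb E_Q\sqrt{Z_{\mathcal B}}$, and Jensen's inequality gives (5).

Averaging over $H$ with Lemma C.2(a) bounds $e^{\langle\Theta,\Theta'\rangle}$ by $\exp(\lambda q\|B\|_F^2)$, where
$$\lambda=\frac{CN'b^4}{qk^2}=O(k^{-\eta}\log k).$$
Let $\Omega\ge0$ be the smallest number with
$$\|B\|_F\le\frac k{\sqrt q}(1+\Omega),\qquad\|B\|\le\frac k{\sqrt q}\Big(\frac4{\sqrt k}+\Omega\Big).$$
Under the prior, $\mathbb E_0\|B\|_F^2=k^2/q$, and $\mathbb E_0\|B\|\le4\sqrt{k/q}$ by Lemma C.2(a). So Lemma C.2(c) gives $\mathbb P_0(\Omega\ge y)\le4e^{-ck^2y^2}$.

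Put $y_0=k^{-\eta/3}$. On $\{\Omega\ge y_0\}$ we have $\lambda(1+\Omega)^2=o(\Omega^2)$. Therefore (5) gives
$$\mathbb P(\Omega\ge y)\le Ce^{-ck^2y^2}\qquad(y\ge y_0). \tag{6}$$

*The predictive law.* We have $w_+/\sqrt{1-\gamma}=m+z$ with $m=\rho Vu$, where $u$ is uniform on the unit sphere of $\mathbb R^k$ and $\rho^2=b^2\|g\|^2/(k(1-\gamma))$. Put $\kappa=\rho^2/q$, so that $q\kappa^2=O(\log k)$ and $q\kappa^3=o(1)$.

Let $\varphi_m$ be the density of $\mathcal N(m,I_q)$, and let $\varphi$ be that of $\mathcal N(0,(1+\kappa)I_q)$. For $\|m\|=\|m'\|=\rho$ and $\alpha=(1+2\kappa)/(1+\kappa)\ge1$, a Gaussian integral gives
$$\int\frac{\varphi_m\varphi_{m'}}{\varphi}=\Big(1+\frac{\kappa^2}{1+2\kappa}\Big)^{q/2}\exp\Big(\frac{\langle m,m'\rangle}\alpha-\frac{q\kappa^2}{1+2\kappa}\Big)\le\exp\Big(\frac{\langle m,m'\rangle}\alpha-\frac{q\kappa^2}2+o(1)\Big).$$
Take $m=\rho Vu$ and $m'=\rho V'u'$, and average over $u$ using Lemma C.2(d). This gives
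$$1+\mathbb E\,\chi^2\big(\operatorname{Law}(m+z\mid W)\,\|\,\varphi\big)\le e^{-q\kappa^2/2+o(1)}\,\mathbb E\exp\Big(\frac{\rho^4\|Bu'\|^2}{2k}\Big). \tag{7}$$

On $\{\Omega\le y_0\}$, Lemma C.2(d) bounds the average over $u'$ of the last exponential by
$$\det\Big(I-\frac{\rho^4}{k^2}B^\top B\Big)^{-1/2}\le\exp\Big(\frac{q\kappa^2(1+y_0)^2/2}{1-q\kappa^2(4/\sqrt k+y_0)^2}\Big)=e^{q\kappa^2/2+o(1)}.$$
On $\{\Omega>y_0\}$, that exponential is at most $\exp\big(O(k\log k)(1+\Omega)^2\big)=\exp\big(o(k^2\Omega^2)\big)$. By (6), this event contributes $o(1)$. So the expected divergence in (7) tends to zero.

Finally, $(1-\gamma)(1+\kappa)=1+\gamma+O(\gamma k^{-1/4})$. Replacing this variance by $1+\gamma$ costs $O(\sqrt q\,\gamma k^{-1/4})=o(1)$ in total variation. ∎

### A.4 Proof of Proposition 7

Let $G=\lfloor n/2\wedge\sqrt{np}/\beta^3\rfloor$. Use $G$ groups with rows $\pm\beta v/2$, where the common vector $v$ is uniform on the unit sphere of $\mathbb R^q$. Keeping the first column this time, we have $X=te_1^\top+wv^\top+N_x$, with $w\perp t$ and $\|w\|^2=G\beta^2/2$.

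By rotational invariance, the law of $X^\top X$ given $v$ does not change if $w$ is replaced by another vector in $t^\perp$ of the same norm. Choose that vector with independent uniform signs in an orthonormal basis of $t^\perp$. Comparing with the law for $w=0$, Lemma C.3(b) gives
$$I(v;X^\top X)\le(n-1)\log\cosh\frac{\|w\|^2}{n-1}\le\frac{G^2\beta^4}{4n}\le\frac p{4\beta^2}.$$
By Lemmas C.3(c) and C.2(b),
$$\frac q{12}\,\mathbb E\|\hat Pv\|^2\le\frac p{4\beta^2}+\frac k2,$$
so $\beta^2\mathbb E\|\hat Pv\|^2\le18$.

Given $(v,X)$, the two laws of $Y\hat P$ within a group have divergence $\beta^2\|\hat Pv\|^2$. By Lemma C.3(a) and Jensen's inequality, each group contains an error with probability at least $e^{-18}/4$. ∎

## Appendix B Proofs of upper bounds

In Sections B.1–B.4 we index the signal by the rows of $Y$, so that $\mathbb EY_j=m_j$ and $\mathbb EX_i=m_{\pi_i^\star}$. We use only that $\pi^\star$ is injective. Let $P$ be a projection of rank $r$ whose range contains every $m_j$.

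### B.1 One screening round

An active row $i$ with $\pi_i^\star\in J$ has a *fault* in a round if $\hat\jmath\ne\pi^\star_i$ and $\{\hat\jmath,\pi_i^\star\}\not\subset J^+$. Without a fault, it is correctly matched if $\pi_i^\star\notin J^+$, and it stays active if $\pi_i^\star\in J^+$.

An index $j\in J$ is *isolated* if $\|m_j-m_{j'}\|_A^2\ge16\tau$ for all other $j'\in J$. We use the following consequence of the triangle inequality.

$(\ast)$ If all indices of $J$ outside a set $E$ have mutual squared distances at least $64\tau$, then at most $2|E|$ indices are not isolated.

Indeed, each element of $E$ lies at distance less than $4\sqrt\tau$ from at most one index outside $E$.

**Lemma B.1.** *Let $0\preceq A\preceq I$ and $\operatorname{tr}A\le r$. Suppose $x=\tau^2/(v(\tau+vr))\ge C(r\wedge\log n)$. Given the past, the expected number of faults plus the expected number of isolated elements of $J^+$ is at most $C|J|e^{-cx}$. No assumption on $M$ is needed.*

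*Proof.* Suppose first that $x\ge Cr$, so that $\tau\ge Cvr$. Call a row of $X'$ or $Y'$ *noisy* if its noise has $A$-norm above $\sqrt\tau/4$. This has probability at most $e^{-c\tau/v}\le e^{-cx}$.

If neither $X_i'$ nor $Y'_{\pi_i^\star}$ is noisy, then $\|Y'_{\hat\jmath}-Y'_{\pi_i^\star}\|_A\le2\|X_i'-Y'_{\pi_i^\star}\|_A\le\sqrt\tau$. So there is no fault.

Now let $j\in J^+$ be isolated and not noisy, and let $j'$ witness that $j\in J^+$. Since $2v\operatorname{tr}A\le\tau$, we have $\|m_j-Y'_{j'}\|_A\le1.75\sqrt\tau$. Isolation implies that $j'$ is noisy and is not a witness for a second such $j$. Hence the number of isolated elements of $J^+$ is at most twice the number of noisy rows of $Y'_J$.

Suppose instead that $x\ge C\log n$. Apply Lemma C.1(c), with $\tau/10$ in place of $\tau$, to all pairs of rows. Outside an event of probability $Ce^{-cx}$, every squared distance minus $2v\operatorname{tr}A$ lies in
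$$\big[\tfrac34\Delta-\tfrac\tau{10},\ \tfrac54\Delta+\tfrac\tau{10}\big],$$
where $\Delta$ is the corresponding squared distance between the means. Then $\|m_{\hat\jmath}-m_{\pi_i^\star}\|_A^2\le4\tau/15$, so $\hat\jmath\neq\pi_i^\star$ forces both indices into $J^+$. Also, no isolated index belongs to $J^+$. ∎

### B.2 The semidefinite program

**Lemma B.2.** *There are constants $C_0,C_1\ge1$ with the following property. If $s_r\ge C_0(r\wedge\log n)$, then at most $K_0/2+\Xi$ indices are not isolated in Step 1, where $\Xi\ge0$ and $\mathbb E\,\Xi\le Cne^{-cs_r}$.*

*Proof.* Write $z_j$ for the noise in $Y_j^0$, and put $\Delta_{jj'}(A)=\|m_j-m_{j'}\|_A^2$. At least one of two cases holds:

- (L) $s_r\ge C_0r$, and hence $\beta^2\ge C_0r$;
- (H) $s_r\ge C_0\log n$.

*The optimal value is small.* Take $A=P$ in (1), and note that always $T_{jj'}\ge-8r$. In case (L), the choice $w_j=2\cdot\mathbf 1\{\|Pz_j\|>\beta/10\}$ is feasible. In case (H), Lemma C.1(c) shows that $w=0$ is feasible outside an event of probability $4n^2e^{-cs_r}$. On that event $w_j\equiv9r$ is feasible. In both cases the optimal value $\omega$ satisfies $\mathbb E\,\omega\le Cne^{-cs_r}$.

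The set $E_1=\{j:\hat w_j\ge1/4\}$ has at most $4(\omega+1)$ elements. For distinct $j,j'\notin E_1$ we have $T_{jj'}(\hat A)\ge\beta^2/4$.

*Few separations are spurious.* Call a pair *deceptive* for $A$ if $T_{jj'}(A)\ge\beta^2/4$ but $\Delta_{jj'}(A)\le\beta^2/16$. Let $\nu$ be the largest number of disjoint pairs that are deceptive for a single $A\in\mathcal F_r$. We claim that
$$\mathbb P(\nu\ge k)\le2e^{-cks_r}\qquad\text{for all integers }k\ge k_0:=Crp/s_r+Cne^{-cs_r}. \tag{8}$$
Put $x=c'ks_r$ and $y=\sqrt{rp}+\sqrt{2x}$. If $c'$ is small and the constant in $k_0$ is large, then $y^2$ is at most a small multiple of $ks_r$.

In case (H), fix $k$ disjoint pairs. Let the $k\times p$ matrices $U$ and $\sqrt8\,\Gamma$ hold their signal differences and noise differences. Then $\Gamma$ is standard Gaussian. Let $Q$ have orthonormal columns spanning the column space of $U$, which has dimension at most $r$. Summing over the pairs,
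$$\sum(T_{jj'}-\Delta_{jj'})(A)=8\big(\operatorname{tr}(A\Gamma^\top\Gamma)-kr\big)+2\sqrt8\,\langle Q^\top UA,Q^\top\Gamma\rangle .$$
By Lemma C.1(b), with probability at least $1-2e^{-x}$, we have $\|Q^\top\Gamma\|_F\le y$ and $\operatorname{tr}(A\Gamma^\top\Gamma)\le(\sqrt{kr}+y)^2$ for all $A\in\mathcal F_r$.

If all $k$ pairs were deceptive for some $A$, then $\|UA\|_F^2\le k\beta^2/16$, and therefore
$$\tfrac3{16}k\beta^2\le16\sqrt{kr}\,y+8y^2+2\sqrt k\,\beta y .$$
This forces $y^2\ge cks_r$, a contradiction. There are at most $n^{2k}\le e^{x/2}$ families of pairs, so (8) follows.

In case (L), every deceptive pair has an endpoint with $\|z_j\|_A\ge\beta/8$. Fix $k$ rows. By Lemma C.1(b), with probability at least $1-e^{-x}$, their noises satisfy
$$\sum\|z_j\|_A^2\le4(\sqrt{kr}+y)^2<k\beta^2/64\qquad\text{for all }A\in\mathcal F_r.$$
For $k\ge k_0$ there are at most $(en/k)^k\le e^{x/2}$ sets of $k$ rows. This proves (8) in case (L).

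*Conclusion.* Summing (8) gives $\mathbb E(\nu-k_0)_+\le Ce^{-cs_r}$. Let $E$ consist of $E_1$ and the endpoints of a maximal family of disjoint deceptive pairs for $\hat A$. Outside $E$, all squared distances exceed $\beta^2/16=64\tau$. By $(\ast)$, at most $8(\omega+1)+4\nu$ indices are not isolated. Since $K_0\ge C_1\big((rp/s_r)\vee1\big)$, the lemma follows for large $C_1$. ∎

### B.3 The spectral metrics

Choose $C_3$ so large that Lemma B.1 applies at every level $l$ of Step 2, with exponent $cx\ge2^{l/2}h$. Then choose $C_2$ so that $D=C_2/(4C_1)$ is large compared with $C_3$.

**Lemma B.3.** *Let $1\le l\le l_0$, $N=2^lK$ and $x=2^{l/2}h$, and suppose $|J|\le N$. Given the past, with probability at least $1-Ce^{-x}$, at most $N/4$ indices of $J$ are not isolated for $(A_l,\tau_l)$.*

*Proof.* Write $v=v_l$ and $\theta=N\beta^2/(256r)$. The inequality $2^{l-1}K<K_0$ reads $2^{l-1}C_2h<C_1(\beta^2+r)$. Since $h\ge r$, it implies
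$$\beta^2\ge D2^lh. \tag{9}$$
Using (9), $h\ge r\vee s_p$ and $s_p\le\beta^2\wedge(\beta^4/p)$, we find
$$\frac\theta N\ge cD2^l,\quad\frac\theta x\ge cD2^{l/2},\quad\frac{\theta^2}{pN}\ge cD2^l,\quad\frac{\theta^2}{px}\ge cD2^{l},\quad\frac{\beta^2\theta}p\ge cD2^lh. \tag{10}$$
Also $r\le N$. Consequently
$$v\big(\sqrt{p(N+x)}+N+r+x\big)\le C\theta/\sqrt D. \tag{11}$$
Each Gaussian norm bound below follows from Lemma C.1(a) and holds with probability at least $1-Ce^{-x}$.

*The left singular vectors retain most of the signal.* Write $Y_J'=M_J+Z$ and $\hat Q=\hat U\hat U^\top$. Let $Q_0$ be a projection of the same rank whose range contains the column space of $M_J$. Put $\mathcal E=\|(I-\hat Q)M_J\|_F^2$. Expanding $\operatorname{tr}\big((\hat Q-Q_0)Y_J'Y_J'^\top\big)\ge0$ gives
$$\mathcal E\le2r\|ZZ^\top-vpI\|+2\sqrt{\mathcal E}\,\|ZP\|_F .$$
So $\mathcal E\le4r\|ZZ^\top-vpI\|+4r\|ZP\|^2\le r\theta$, by (11).

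Let $H=\hat U^\top M_J$. Let $P_s$ project on the right singular vectors of $H$ whose squared singular values are at least $\theta$. Then $\|M_J(I-P_s)\|_F^2\le\mathcal E+r\theta\le2r\theta$. Hence the set
$$E=\{j\in J:\|(I-P_s)m_j\|>\beta/4\}$$
has at most $32r\theta/\beta^2=N/8$ elements.

*The rows outside $E$ stay separated.* Write $\hat U^\top Y_J''=H+Z'$. Given $\hat U$, the matrix $Z'$ has at most $r$ rows and independent $\mathcal N(0,v)$ entries. By (11), $\|Z'P\|^2\le\theta/16$ and $\|Z'\|^2\le Cvp+\theta$.

Let $u=m_j-m_{j'}$ for distinct $j,j'\in J\setminus E$. Then $\|(I-P_s)u\|\le\beta/2\le\|u\|/2$, so $\|P_su\|^2\ge\frac34\|u\|^2$. Choose $a$ with $H^\top a=P_su$ and $\|a\|\le\|u\|/\sqrt\theta$. The vector $\zeta=(H+Z')^\top a$ lies in the range of $A_l$, and
$$\langle\zeta,u\rangle=\|P_su\|^2+a^\top Z'Pu\ge\tfrac12\|u\|^2,\qquad\|\zeta\|^2\le C\|u\|^2(1+vp/\theta).$$
By (9), (10) and $v^2=10^42^{l/2}$,
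$$\|u\|_{A_l}^2\ge\frac{\langle\zeta,u\rangle^2}{\|\zeta\|^2}\ge c\Big(\beta^2\wedge\frac{\beta^2\theta}{vp}\Big)\ge\frac{cD2^lh}v\ge64\tau_l .$$
Now apply $(\ast)$. ∎

### B.4 Proof of Theorem 3

Assume first that $s_r\ge C_0(r\wedge\log n)$, with $C_0$ large enough for Lemma B.1 to apply in Step 1. Let $\Upsilon$ be the total number of faults, plus $|J|$ at the time of an abort if one occurs. Every error made outside Step 3 is accounted for by $\Upsilon$. Indeed, the active rows without a fault have distinct partners in $J$.

By Lemmas B.1 and B.2, Step 1 has at most $Cne^{-cs_r}$ expected faults. It leaves $|J|\le K_0/2+\Xi'$, with $\mathbb E\,\Xi'\le Cne^{-cs_r}$. If the next size check fails, then $|J|>K_0$, and so $|J|\le2\Xi'$.

Consider level $l$ of Step 2, with $N$ and $x$ as in Lemma B.3. There are at most $CNe^{-x}$ expected faults. By Lemmas B.1 and B.3 and Markov's inequality, $|J^+|\le N/2$ with probability at least $1-Ce^{-x}$. An abort at the next check costs at most $N$. Since $\sum_{l\ge1}2^l\exp(-2^{l/2}h)\le Ce^{-h}$, we obtain
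$$\mathbb E\,\Upsilon\le Cne^{-cs_r}+CKe^{-h}. \tag{12}$$

In Step 3, apply Lemma C.1(c) with $A=I$ and $\tau=\beta^2/4$. A row whose partner is in $J$ is mismatched with probability at most $4Ke^{-cs_p}$, and there are at most $K$ such rows. Therefore
$$\mathbb E\,d(\hat\pi,\pi^\star)\le Cne^{-cs_r}+CK\big(1\wedge Ke^{-cs_p}\big). \tag{13}$$

It remains to compare (13) with $\psi(t\beta)$ for a small constant $t$. Write $s_r',s_p'$ for the two ratios at $t\beta$. If $s_r'\le r\wedge\log n$, then $\psi_1(t\beta)=1$ and there is nothing to prove. Otherwise (13) applies, and $e^{-cs_r}\le\psi_1(t\beta)$.

- If $s_p'\le\log r$, then $s_p\le Cr$, so $K\le Cr^2/s_p'$. Since also $d\le n$, this gives the term $\psi_2(t\beta)$.
- If $s_p'>\log r$, then $K\le Cr^2$ and $K^2e^{-cs_p}\le Cr^4e^{-5s_p'}\le Ce^{-s_p'}=Cn\psi_2(t\beta)$. ∎

### B.5 Proof of Corollary 5

Suppose $F(\beta)\le\delta$. Theorem 1 gives
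$$3s_r\ge\log\frac n{24\delta},\qquad3s_p\ge\log\frac1{4\delta},\qquad s_p>c\log r.$$
Together these imply $\beta\ge c\beta_\delta(r)$.

For the converse, run SLM with inputs $(r',C'\beta_\delta(r'))$ for $r'=2,4,8,\dots$, ending the list at $n\wedge p$. Return the first output that involves no abort.

Let $\bar r\le2r$ be the first value in the list that is at least $r$. For $C$ large compared with $C'$, the true separation is at least the input separation in every run with $r'\le\bar r$. Our bounds on faults and on Step 3 errors did not use the rank of $M$. For large $C'$, they show that run $r'$ has a fault or a Step 3 error with probability at most $\delta/(4n)+\delta/(4r')$. These probabilities sum to at most $\delta/2$. By (12), run $\bar r$ aborts with probability at most $\delta/2$. ∎

### B.6 Proof of Theorem 6

By monotonicity, take $\beta^2=(4+\varepsilon)\sqrt{p\log n_*}$. Then $\log n_*\ll\beta^2\ll p$. Fix a small $\eta>0$, and split the data into a pilot copy of variance $1/\eta$ and a final copy of variance $1/(1-\eta)$.

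**Reduction to $n_*$ rows.** If $r^2\ge n$, nothing is needed. Otherwise run Steps 1 and 2 on the rescaled pilot copy, whose separation is $\sqrt\eta\,\beta$. At this separation, the assumption on $p$ gives $s_r/\log n\to\infty$ and $s_p\to\infty$. So eventually $K\le r^2$, and (12) gives $\mathbb P(\Upsilon=0)\to1$. On this event all matches made so far are correct. Moreover, the active rows are exactly the partners of $J$, and $|J|\le n_*$.

**Linear assignment.** Maximize $\langle X,\Pi Y\rangle$ over matchings of the remaining rows, using the rescaled final copy. Condition on the pilot copy, and relabel so that $X=M+Z$ and $Y=M+Z'$. The squared separation is at least $b^2=(1-\eta)\beta^2$.

Let $\Pi$ move $k\ge2$ indices. Put $B=\Pi-I$ and $\Delta=\|BM\|_F^2\ge kb^2$. Then
$$\langle X,BY\rangle=-\Delta/2+\big(\langle M,BZ'\rangle+\langle Z,BM\rangle\big)+\langle Z,BZ'\rangle .$$
The middle term is $\mathcal N(0,2\Delta)$. It exceeds $\eta\Delta/2$ with probability at most $e^{-\eta^2kb^2/16}$.

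Since $\|B\|\le2$ and $\|B\|_F^2=2k$, for $0<t<1/2$ we have
$$\mathbb E\,e^{t\langle Z,BZ'\rangle}=\det(I-t^2B^\top B)^{-p/2}\le\exp\Big(\frac{pkt^2}{1-4t^2}\Big).$$
Take $t=(1-\eta)b^2/(4p)=o(1)$. The last term then exceeds $(1-\eta)kb^2/2$ with probability at most
$$\exp\Big(-(1-o(1))\frac{(1-\eta)^4k\beta^4}{16p}\Big).$$

For small $\eta$, both probabilities are eventually at most $n_*^{-(1+\varepsilon')k}$, for a fixed $\varepsilon'>0$. At most $n_*^k$ permutations move $k$ indices. Summing over $k\ge2$ finishes the proof. ∎

## Appendix C Auxiliary results

**Lemma C.1 (Gaussian bounds).** *Let $\Gamma$ be a $k\times m$ standard Gaussian matrix, and let $x>0$.*

*(a) With probability at least $1-3e^{-x}$,*
$$\|\Gamma\|\le\sqrt k+\sqrt m+\sqrt{2x}\quad\text{and}\quad\|\Gamma\Gamma^\top-mI\|\le C\big(\sqrt{m(k+x)}+k+x\big).$$

*(b) Let $m=p$ and $y=\sqrt{rp}+\sqrt{2x}$. With probability at least $1-e^{-x}$, $\sup_{A\in\mathcal F_r}\operatorname{tr}(A\Gamma^\top\Gamma)\le(\sqrt{kr}+y)^2$. A $\chi^2$ variable with at most $rp$ degrees of freedom is at most $y^2$ with probability at least $1-e^{-x}$.*

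*(c) Let $0\preceq A\preceq I$ and $\operatorname{tr}A\le d$. Let $W\sim\mathcal N(\mu,vI)$ and $W'\sim\mathcal N(\mu',vI)$ be independent, and put $\Delta=\|\mu-\mu'\|_A^2$. For $\tau>0$,*
$$\mathbb P\Big(\big|\|W-W'\|_A^2-2v\operatorname{tr}A-\Delta\big|>\frac\Delta4+\tau\Big)\le4\exp\Big(-\frac{c\tau^2}{v(\tau+vd)}\Big).$$

*Proof.* For (a), see [18, Sections 4.6 and 7.3].

In (b), the supremum is the sum of the top $r$ squared singular values of $\Gamma$ [15]. Its square root is 1-Lipschitz and has mean at most $\sqrt r(\sqrt k+\sqrt p)$. Both claims follow from Gaussian concentration.

In (c), the term linear in the noise is Gaussian with variance at most $8v\Delta$. It exceeds $\Delta/4+\tau/2$ in absolute value with probability at most $2e^{-\tau/(32v)}$. The centered quadratic term is bounded by [11, Lemma 1], using $\operatorname{tr}A^2\le d$. ∎

**Lemma C.2 (Uniform frames).** *Let $H$ be uniform on $O_{m,k}$, and let $\Gamma$ be an $m\times k$ standard Gaussian matrix.*

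*(a) There is $c_*\ge\sqrt{m/3}$ such that $\mathbb Ef(H)\le\mathbb Ef(\Gamma/c_*)$ for every convex $f$. In particular, $\mathbb E\,e^{\langle B,H\rangle}\le\exp\big(3\|B\|_F^2/(2m)\big)$.*

*(b) If $W$ is $m\times l$ with $\|W\|\le1$, and $0\le t\le m/12$, then $\mathbb E\exp(t\|H^\top W\|_F^2)\le\exp(6tkl/m)$.*

*(c) If $k<m$ and $f$ is 1-Lipschitz for the Frobenius norm, then $\mathbb P(f(H)\ge\mathbb Ef(H)+x)\le2e^{-cmx^2}$.*

*(d) If $u$ is uniform on the unit sphere of $\mathbb R^k$, then $\mathbb E\,e^{\langle a,u\rangle}\le e^{\|a\|^2/(2k)}$. If $0\le2t\|B\|^2<k$, then $\mathbb E\,e^{t\|Bu\|^2}\le\det(I-2tB^\top B/k)^{-1/2}$.*

*Proof.* (a) Write $\Gamma=HS^{1/2}$, with $S=\Gamma^\top\Gamma$ independent of $H$. By invariance, $\mathbb E[\Gamma\mid H]=c_*H$ with $c_*=\mathbb E\operatorname{tr}S^{1/2}/k$. We have $\mathbb E\operatorname{tr}S=mk$ and $\mathbb E\operatorname{tr}S^2=mk(m+k+1)$. Hölder's inequality gives $c_*\ge m/\sqrt{m+k+1}\ge\sqrt{m/3}$. Now use Jensen's inequality.

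(b) Write $e^{t\|B\|_F^2}=\mathbb E\,e^{\sqrt{2t}\langle\Gamma',B\rangle}$ for a standard Gaussian matrix $\Gamma'$, and apply (a). This gives the bound $(1-6t/m)^{-kl/2}\le e^{6tkl/m}$.

(c) This is concentration of measure on $SO(m)$ [14, Chapter 5].

(d) The even moments of $\langle a,u\rangle$ are at most those of $\mathcal N(0,\|a\|^2/k)$. The second bound follows from the first by the device used in (b). ∎

**Lemma C.3 (Information inequalities [16, 17]).**

*(a) A test between two equally likely laws $P_0,P_1$ errs with probability at least $\frac14e^{-\mathrm{KL}(P_0\|P_1)}$.*

*(b) For any law $Q$, $I(\xi;W)\le\mathbb E\,\mathrm{KL}(\operatorname{Law}(W\mid\xi)\|Q)$. If $Q$ is standard Gaussian and $P$ is the law of a random mean $\Theta$ plus independent standard Gaussian noise, then $\mathrm{KL}(P\|Q)\le\log\mathbb E\,e^{\langle\Theta,\Theta'\rangle}$, where $\Theta'$ is an independent copy of $\Theta$.*

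*(c) For bounded $f$, $\mathbb Ef(\xi,W)\le I(\xi;W)+\log\mathbb E\,e^{f(\xi',W)}$, where $\xi'$ is a copy of $\xi$ independent of $W$.*

**Lemma C.4.** *Let $\pi^\star$ be uniform among the permutations of $N=Gg$ indices that preserve each of $G$ groups of size $g\ge2$. Let $\mathcal I$ be its mutual information with the data. Every estimator makes at least $N/4-\mathcal I/\log g$ errors in expectation.*

*Proof.* Let $S$ be the number of agreements between a fixed map and a uniform permutation of one group. Then $\mathbb E\binom Sj\le1/j!$, so
$$\mathbb E\,g^S=\sum_j(g-1)^j\,\mathbb E\binom Sj\le e^{g-1}.$$
Apply Lemma C.3(c) with $f$ equal to $\log g$ times the number of correct matches. The expected number of correct matches is at most $(\mathcal I+G(g-1))/\log g$. Finally, $(1-1/g)/\log g\le3/4$ for $g\ge2$. ∎
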